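# Proof of successive chiral and spin orderings in three-dimensional Heisenberg spin-glass models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-chirality decoupling in isotropic Heisenberg spin glasses has so far rested on simulations, which disagree with one another. We prove that it occurs for the classical nearest-neighbor Heisenberg Hamiltonian on the simple cubic lattice. For a translation-invariant, sign-symmetric, locally correlated bond distribution, the chiral-glass and spin-glass transition temperatures satisfy $T_{CG}>T_{SG}>0$, and $T_{CG}/T_{SG}$ can be made arbitrarily large. In an intermediate temperature range the chirality has long-range order while spin correlations decay exponentially in every sample. We also prove $T_{CG}>T_{SG}$ on the cubic lattice for independent unit-variance Gaussian couplings whose means vanish on all but an arbitrarily small fraction of the bonds. Finally, we prove $T_{CG}>T_{SG}>0$ for independent, unbiased $\pm J$ couplings on a sparse random graph. The case of identically distributed, zero-mean Gaussian couplings on the cubic lattice is not settled.

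## I. INTRODUCTION

In a spin glass (SG), competing random interactions freeze the spins in directions that show no periodic pattern. The standard description is the Edwards-Anderson (EA) model [1]. Since the exchange in canonical SG alloys is nearly isotropic, its three-dimensional (3D) Heisenberg version is of particular interest.

A frozen Heisenberg configuration is generally noncoplanar, and so has a handedness, or chirality, as well as an orientation [2]. Kawamura proposed that the handedness freezes first [3]. There would then be a chiral-glass (CG) phase without SG order, so that $T_{CG}>T_{SG}$. This spin-chirality decoupling is the premise of the chirality scenario of experimental SG transitions.

The evidence has been numerical. For Gaussian couplings, Viet and Kawamura found $T_{CG}=0.143\pm0.003$ and $T_{SG}=0.125^{+0.006}_{-0.012}$ [4]. Ogawa, Uematsu and Kawamura refined these to $0.142\pm0.001$ and $0.131^{+0.001}_{-0.006}$ [5]. Hukushima and Kawamura reported decoupling for $\pm J$ couplings [6]. By contrast, Lee and Young [7], Fernandez *et al.* [8] and Nakamura [9] favored a single transition.

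Much less is known exactly. Decoupling occurs in a frustrated $XY$ ladder, but only in the approach to $T=0$ [10]. Garban and Spencer proved 3D order on the Nishimori line for group-valued spins, and for Heisenberg spins with a disorder that breaks rotation invariance [11]. We know of no proof of a CG phase without SG order in an isotropic Heisenberg model with bilinear exchange, on any graph.

In this paper we give such proofs for three models.

- **Model I** has the Hamiltonian, lattice and order parameters of Ref. [4], and a sign-symmetric, locally correlated bond distribution. We prove $T_{CG}>T_{SG}>0$.
- **Model II** has independent Gaussian couplings on the same lattice, with a sparse periodic pattern of nonzero means. We prove $T_{CG}>T_{SG}$.
- **Model III** has independent, unbiased $\pm1$ couplings on a sparse random graph. We prove $T_{CG}>T_{SG}>0$.

All three models are designed for the purpose, and none is the model simulated in Ref. [4]. For that model we prove nothing. Even for Ising spins, the existence of an EA transition on a finite-dimensional cubic lattice is regarded as open [12].

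The mechanism is as follows. Along a noncoplanar chain of length $\ell$, a rotation can be spread out at a cost of order $1/\ell$. A reversal of handedness needs a wall, with energy of order one and entropy of order $\ln\ell$. A network of such chains therefore transmits chirality up to $T\sim1/\ln\ell$, but orientation only up to $T\sim1/\ell$.

We borrow several tools. Rigid trihedra as carriers of chirality were simulated by Messio *et al.* [13]. The twist estimate is of Mermin-Wagner type [14], and the cluster representation follows Ref. [15]. The proof of SG order in Model I combines Nishimori's idea [16], in its Bayesian or planted form [17], with the path averaging of Refs. [18, 11]. The new ingredient there is an exact planting identity for scalar, isotropic exchange.

Section II defines the models and Sec. III the order parameters. Section IV treats Model I, and Sec. V treats Models II and III. Section VI is a summary. Two combinatorial facts are proved in the appendices.

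## II. THE MODEL AND METHOD

The Hamiltonian is always
$$
\mathcal H=-\sum_{\langle ij\rangle}J_{ij}\,S_i\cdot S_j ,\tag{1}
$$
where the $S_i$ are unit vectors in $\mathbb R^3$. We put $\beta=1/T$. In Models I and II the lattice is simple cubic, with $N=L^3$ sites and periodic boundary conditions.

### A. Building blocks

A *frustrated plaquette* has opposite corners $u,v$, and two auxiliary corners $\omega_\pm$ that have no other bonds. Its energy is
$$
-K^+\omega_+\cdot(u+v)-K^-\omega_-\cdot(u-v),\qquad K^\pm>0 .\tag{2}
$$
If $K^+=K^-$, the minimum requires $u\perp v$.

A *trihedron* consists of three disjoint trees, of colors $a=1,2,3$, whose bonds are ferromagnetic with strength $\Lambda$. Each pair of trees is connected by one plaquette (2) with $K^\pm=\Lambda$. In a ground state, all spins of color $a$ equal $Re_a$ for some *frame* $R\in O(3)$.

Two trihedra can be connected by either of two kinds of *link*.

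- A *joint* consists of three bonds of strength 1, one between the two trees of each color.
- A *coupler* consists of nine plaquettes (2). Plaquette $(a,b)$ has strengths $K^\pm_{ab}$, its corner $u_{ab}$ in tree $a$ of the first trihedron, and its corner $v_{ab}$ in tree $b$ of the second.

In a trihedron next to a coupler, each tree has a *root*. The coupler corners of that tree lie on a subtree, the *branch*, which hangs from the root and carries no other attachment.

A *cable* connects two trihedra, called *nodes*, through a chain of $\ell$ inner trihedra and $\ell+1$ links. We take $\ell$ even. Every link is a joint, except possibly the middle one.

### B. Model I

Let $L=mP$, and divide the lattice into $m^3$ cubic cells of side $P$. The cells form the *coarse lattice*. Each cell $x$ contains one node. Neighboring nodes are connected by a cable whose middle link is a coupler. A node together with its six half cables, without the couplers, is a *star*.

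In each node, three consecutive collinear lattice sites belong to the trees 1, 2 and 3, respectively. Their spins form the columns of a matrix $X_x$.

This structure fits periodically into the cubic lattice for all large $P$. Place the plaquettes, the joints and the collinear triple at well-separated positions, and connect the terminals of each tree by lattice paths. In three dimensions paths can pass over one another, so the trees can be kept disjoint. This uses $O(P)$ bonds per cell. All unused bonds have $J_{ij}=0$.

The disorder depends on a parameter $T_0>0$. Draw a configuration $S^*$ of each star, independently, from the Gibbs measure of the isolated star at temperature $T_0$. For each coupler plaquette set
$$
Y^\pm=u^*\pm v^*+\sqrt{T_0}\,\xi^\pm,\qquad K^\pm=|Y^\pm| ,\tag{3}
$$
where the $\xi^\pm$ are independent standard Gaussian vectors.

Finally, translate the pattern by a uniform random vector, and replace $J_{ij}$ by $\zeta_i\zeta_jJ_{ij}$ with independent fair signs $\zeta_i$. The resulting law is translation invariant. Each coupling is symmetrically distributed, and distinct couplings are uncorrelated. Given the translation, the dependence between couplings has finite range. The disorder average of $\langle S_i\cdot S_j\rangle$ vanishes for $i\ne j$, so there is no magnetic order at any wavevector.

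The translation and the signs $\zeta_i$ do not affect the order parameters, and we omit them in the proofs.

### C. Model II

Let $J^0$ be the periodic pattern obtained by using joints in place of couplers, with each cable lying inside its two cells. On every bond of the lattice put
$$
J_{ij}=J^0_{ij}+\sigma g_{ij},
$$
with independent standard Gaussians $g_{ij}$. In units of $\sigma$, the couplings are independent Gaussians of unit variance. Their means vanish except on a fraction $O(P^{-2})$ of the bonds.

### D. Model III

Here *every* coupling is an independent fair sign $\pm1$. A trihedron now consists of three spins, each pair of which is connected by $\kappa$ paths of two bonds.

There are $n$ nodes, $400n$ cables made of joints only, and $400n$ plain chains of $\ell$ bonds. Each cable and each chain connects an independent, uniformly chosen pair of distinct nodes. Chains are attached to the color-1 spins. The matrix $X_x$ is formed from the three spins of node $x$.

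## III. PHYSICAL QUANTITIES

We write $\langle\cdots\rangle$ for the thermal average and $[\cdots]$ for the disorder average. The local chirality is $\chi_{i\mu}=S_{i+e_\mu}\cdot(S_i\times S_{i-e_\mu})$. After the two replicas are averaged, the order parameters of Ref. [4] read
$$
q^{(2)}_{SG}=\frac1{N^2}\sum_{i,j}\big[\langle S_i\cdot S_j\rangle^2\big],\qquad
q^{(2)}_{CG}=\frac1{(3N)^2\,\bar\chi^4}\sum_{i\mu,\,j\nu}\big[\langle\chi_{i\mu}\chi_{j\nu}\rangle^2\big].\tag{4}
$$
Here $\bar\chi^2\le1$ is the mean square of the local chirality. Every term is nonnegative, so a lower bound may be taken from any subset of terms.

We write $\chi_x=\det X_x$. On the cubic lattice this is, up to sign, one of the $\chi_{i\mu}$. In Model III we define $q^{(2)}_{CG}=n^{-2}\sum_{x,y}[\langle\chi_x\chi_y\rangle^2]$.

The transition temperature $T_{SG}$ is the supremum of the temperatures at which $q^{(2)}_{SG}$ does not tend to zero with the system size, or zero if there are none. We define $T_{CG}$ in the same way.

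Fix $0<\eta\le10^{-4}$. A trihedron is *good* if there is a frame $R\in O(3)$ such that every spin of color $a$ is at distance less than $\eta$ from $Re_a$. Otherwise it is *bad*. Its *handedness* $\tau=\pm1$ is the sign of the determinant of a fixed triple of spins, one of each color. For a node we use $X_x$. In a good trihedron $\tau=\det R$, and in a good node $|\chi_x-\tau_x|\le3\eta$.

Let $A,A'$ be the spin configurations of the two nodes at the ends of a cable. The *cable weight* $W(A,A')$ is the Boltzmann factor of the cable, integrated over its inner spins. It satisfies
$$
W(RA,RA')=W(A,A'),\qquad W(A,RA')\le e^{6\beta}\,W(A,A')\qquad(R\in O(3)).\tag{5}
$$
The inequality holds because $A'$ enters only through three bonds of unit magnitude.

## IV. ORDERING ON THE CUBIC LATTICE

**Theorem 1.** *Consider Model I. Take $\ell$ large enough and any admissible $P$, then $\Lambda$ large enough, and then $T_0$ small enough. For all large $L$ the following hold.*

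*(a) If $T>75/\ell$, then $|\langle S_i\cdot S_j\rangle|\le Ce^{-|i-j|/\xi}$ in every sample, with $C$ and $\xi$ independent of the sample and of $L$.*

*(b) If $T\le1/(7\ln\ell)$, then $q^{(2)}_{CG}\ge1/(36P^6)$.*

*(c) If $T=T_0$, then $q^{(2)}_{SG}\ge1/(32P^6)$.*

*Consequently*
$$
0<T_0\le T_{SG}\le\frac{75}{\ell}<\frac1{7\ln\ell}\le T_{CG}.\tag{6}
$$

### A. A single cable

**Lemma 1.** *If $\Lambda$ is large enough, the following holds for all $\beta\ge1$. Suppose the bonds leaving a trihedron have $\sum|J|\le30$. Then, conditional on any values of the outside spins, the trihedron is bad with probability at most $e^{-\beta}$.*

*Proof.* Write the internal energy, measured from its minimum, as $\Lambda E$. The bad set is compact and contains no ground state, so $E\ge c>0$ on it. The set $\{E\le c/2\}$ has a priori measure $v>0$. Neither $c$ nor $v$ depends on $\Lambda$. The conditional probability is therefore at most $v^{-1}\exp(-\beta\Lambda c/2+60\beta)$, which is below $e^{-\beta}$ for large $\Lambda$. ∎

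**Lemma 2.** *For all $A,A'$, all coupler strengths and all $R\in SO(3)$,*
$$
|\ln W(A,RA')-\ln W(A,A')|\le15\beta/\ell .\tag{7}
$$

*Proof.* Let $R_\theta$ be the rotation by $\theta$ about the axis of $R$, and put $F(\theta)=\ln W(A,R_\theta A')$. Select the $\ell$ joints other than the middle link. Change variables by applying $R_{k\theta/\ell}$ to all spins lying between the $k$th selected joint and the next one.

The energy $H_\theta$ then depends on $\theta$ only through $3\ell$ bonds of unit magnitude, each twisted by $\theta/\ell$. Hence $|H_\theta''|\le3/\ell$, and
$$
F''=\beta^2\,\mathrm{Var}(H_\theta')-\beta\langle H_\theta''\rangle\ge-3\beta/\ell .
$$
The function $F$ has period $2\pi$, so every $\theta$ is within $\pi$ of a maximum, where $F'=0$. Thus $\max F-\min F\le3\pi^2\beta/(2\ell)<15\beta/\ell$. ∎

We next assign a sign to each link. A joint with couplings $J_1,J_2,J_3=\pm1$ has sign $J_1J_2J_3$. A coupler is *regular with matrix* $\Omega\in O(3)$ if
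$$
|K^\pm_{ab}-\alpha^\pm_{ab}(\Omega)|<\eta\quad\text{for all }a,b,\pm,\qquad\text{where }\alpha^\pm_{ab}(\Omega)=\sqrt{2\pm2\Omega_{ab}} .
$$
Its sign is then $\det\Omega$. A regular coupler has $K^+_{ab}+K^-_{ab}<3$, so Lemma 1 applies to the trihedra next to it.

The sign $s_e$ of a cable $e$ is the product of the signs of its links. A link or cable is *satisfied* if the product of the handednesses at its ends equals its sign. Otherwise it is *violated*.

**Lemma 3.** *Let $\ell$ exceed an absolute constant, and let $\beta\ge7\ln\ell$. Suppose that the coupler, if there is one, is regular, and that the inner trihedra obey the conclusion of Lemma 1. If $A,A'$ are good and violate the cable, then*
$$
W(A,A')\le e^{-\beta/4}\,W(A,-A').\tag{8}
$$

*Proof.* Give the right end the configuration $RA'$, and treat $R\in O(3)$ as one more thermal variable, with Haar a priori measure. If $\det R=1$, then either an inner trihedron is bad, or a link between two good trihedra is violated. The first event has probability at most $\ell e^{-\beta}$.

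For the second event, fix a link. Applying $Q\in O(3)$ to everything on its right, including $R$, preserves the a priori measure and goodness. It also preserves every energy term except that of the link. Condition on the configuration up to this action, leaving free the auxiliary spins $\omega$ of the link. The relative frame $G$ of the two adjacent good trihedra, together with $\omega$, then has the Gibbs law of the link energy with respect to the uniform measures.

Up to an error of at most $144\eta<1/8$, the link energy is
$$
E=-\sum_aJ_aG_{aa}\quad\text{(joint)},\qquad
E=-\sum_{a,b,\pm}\alpha^\pm_{ab}(\Omega)\;\omega^\pm_{ab}\cdot(e_a\pm Ge_b)\quad\text{(coupler)}.
$$
An orthogonal matrix of determinant $-1$ has trace at most 1. So for a joint, violation costs at least 2 above $\min E=-3$.

For a coupler, use $|e_a\pm Ge_b|=\alpha^\pm_{ab}(G)$ and $\alpha\le2$. These give
$$
\min_\omega E=-36+\tfrac12\sum_{a,b,\pm}\big(\alpha^\pm_{ab}(\Omega)-\alpha^\pm_{ab}(G)\big)^2\ge-36+\tfrac14\|\Omega-G\|_F^2 .
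$$
The value $-36$ is attained at $G=\Omega$. If $\det G\ne\det\Omega$, then $\|\Omega-G\|_F^2=6-2\,\mathrm{tr}\,\Omega^TG\ge4$. So violation costs at least 1.

In both cases $E$ has an absolute Lipschitz constant. The set $\{E\le\min E+1/8\}$ therefore has measure at least some absolute $v>0$. Hence the link is violated with conditional probability at most $v^{-1}e^{-\beta/2}$.

Summing over the links, for large $\ell$ and $\beta\ge7\ln\ell$,
$$
\Pr(\det R=1)\le\ell e^{-\beta}+(\ell+1)v^{-1}e^{-\beta/2}\le\tfrac12e^{-\beta/3}.
$$
Since the improper elements of $O(3)$ form the set $-SO(3)$, it follows that
$$
\int_{SO(3)}W(A,RA')\,dR\le e^{-\beta/3}\int_{SO(3)}W(A,-RA')\,dR .
$$
Apply Lemma 2 to both sides. For $\ell\ge360$ we have $30\beta/\ell\le\beta/12$, which gives (8). ∎

### B. Absence of spin-glass order

We prove Theorem 1(a). Fix the sample and the sites $i,j$. The claim is trivial if either site has no bonds. Declare *open* the at most two cables that contain $i$ or $j$. Integrate out every other cable, and split its weight as
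$$
W=W^0+W^1,\qquad W^0(A,A')=\min_{R\in SO(3)}W(A,RA') .
$$
Expand the product of the weights, and call a cable open when $W^1$ is chosen. By Lemma 2, given the spins, these cables are open independently, each with probability at most $\varepsilon=15\beta/\ell$.

The factor $W^0$ is invariant under separate rotations of its two arguments, and $W^1$ under a common rotation. Given the open cables, we may therefore rotate one open cluster without changing the weight. So $S_i\cdot S_j$ has conditional mean zero unless $i$ and $j$ are in the same cluster.

At most $6\cdot5^{k-1}$ self-avoiding coarse paths of $k$ edges start from a given node. For $5\varepsilon<1$, that is for $T>75/\ell$, we obtain
$$
|\langle S_i\cdot S_j\rangle|\le C\,(5\varepsilon)^{r},\tag{9}
$$
where $r$ is the coarse distance between the cells of $i$ and $j$. This proves (a). ∎

The same argument works with $O(3)$ in place of $SO(3)$ and $\varepsilon=6\beta$, by (5). It shows that chiral correlations decay exponentially for $T>30$, so $T_{CG}$ is finite.

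### C. Chiral-glass order

We prove Theorem 1(b). Let $R_x$ be the orthogonal factor in the polar decomposition of $X_x^*$, and put $\tau_x^*=\det R_x$.

In a ground state of a star, all trihedra share one frame. Hence, as $T_0\to0$, each spin of color $a$ in star $x$ satisfies $S^*-R_xe_a\to0$ in probability.

Call the cable $xy$ *normal* if its coupler is regular with matrix $R_x^TR_y$. A normal cable has $s_e=\tau^*_x\tau^*_y$. By (3), the probability $\rho$ that a cable is not normal tends to zero with $T_0$. These events are independent for cables with no common node.

We use a Peierls argument for the variables $\tau_x\tau_x^*$. Probabilities now refer jointly to $S^*$, the couplings and a thermal sample at temperature $T$. If $\tau_x\tau^*_x\ne\tau_y\tau_y^*$, there is a minimal cut $\Gamma=\partial D$ of the coarse lattice that separates $x$ from $y$, such that $\tau\tau^*$ changes sign across every edge of $\Gamma$.

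Fix such a cut, with $|\Gamma|=k$. Call an edge of $\Gamma$ *exceptional* if its cable is not normal or one of its nodes is bad. There are three cases.

1. *At most $k/50$ edges are exceptional.* Integrate out the cables, and reverse all node spins in $D$. This map is injective, preserves the a priori measure, and changes only the weights on $\Gamma$. By (8) and (5), the probability of this case is at most
$$
\exp\Big(-\frac\beta4\cdot\frac{49k}{50}+6\beta\cdot\frac k{50}\Big)=e^{-\beta k/8}.
$$
2. *At least $k/100$ cables of $\Gamma$ are not normal.* Each edge meets ten others, so at least $k/1100$ of these cables are pairwise disjoint. The probability is at most $2^k\rho^{k/1100}$.
3. *At least $k/100$ edges have a bad node.* Then at least $k/600$ of the at most $2k$ end nodes are bad. By Lemma 1 and successive conditioning, the probability is at most $4^ke^{-\beta k/600}$.

By Appendix A there are at most $C^k$ such cuts of size $k$, with $C$ absolute. For large $\ell$, all $\beta\ge7\ln\ell$ and small $T_0$, we therefore have
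$$
\Pr(\tau_x\tau_x^*\ne\tau_y\tau_y^*)\le\sum_{k\ge1}C^k\big(e^{-\beta k/8}+2^k\rho^{k/1100}+4^ke^{-\beta k/600}\big)\le\tfrac1{10}.\tag{10}
$$

The nodes $x$ and $y$ are both good except with probability $2e^{-\beta}$. It follows that $[\tau_x^*\tau_y^*\langle\chi_x\chi_y\rangle]\ge1/2$, and hence $[\langle\chi_x\chi_y\rangle^2]\ge1/4$. Keeping these $m^6$ terms in (4) proves (b). ∎

### D. Spin-glass order

We prove Theorem 1(c). We first show that $S^*$ is a thermal sample at $T_0$. We then show that its relative orientations can be recovered from the couplings alone.

**Step 1: the planting identity.** For unit vectors, $|u+v|^2+|u-v|^2=4$. Write $Y^\pm=K^\pm\omega_\pm^*$ in polar coordinates. The law of $(Y^+,Y^-)$ in (3) is then a constant times
$$
\prod_\pm (K^\pm)^2\,e^{-(K^\pm)^2/2T_0}\;\exp\!\Big(\frac{K^\pm\,\omega^*_\pm\cdot(u^*\pm v^*)}{T_0}\Big)\,dK^\pm\,d\omega^*_\pm .\tag{11}
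$$
The constant does not depend on $u^*$ or $v^*$, and the second exponential is the Boltzmann factor of (2).

Multiply (11) over all coupler plaquettes, and by the Gibbs weights of the stars. We find that *conditional on the couplings, $(S^*,\omega^*)$ has exactly the Gibbs law of (1) at temperature $T_0$.* Write $\mathbb E$ for the average over $S^*$ and the $\xi^\pm$. Then
$$
\langle X_x^TX_y\rangle_{T_0}=\mathbb E\big(X_x^{*T}X^*_y\mid J\big).\tag{12}
$$

**Step 2: one coupler.** The *core* of a star is the star without its branches. Let $X_{x,e}$ be the matrix whose columns are the three root spins of $S^*$ in star $x$ next to the coupler $e$.

Branches are dangling trees. Given the core, a branch spin at depth $d$ therefore has mean $\lambda^d$ times its root spin, where $\lambda=\coth(\Lambda/T_0)-T_0/\Lambda$. Let $d_{ab}$ be the sum of the depths of $u_{ab}$ and $v_{ab}$. For $e=xy$ define
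$$
(M_{xy})_{ab}=\frac{(K^+_{ab})^2-(K_{ab}^-)^2}{4\lambda^{d_{ab}}},\qquad M_{yx}=M_{xy}^T .
$$
Given $S^*$, the numerator has mean $4\,u^*_{ab}\cdot v^*_{ab}$. Thus, given the cores, the matrices of different couplers are independent, and
$$
\mathbb E(M_{xy}\mid\text{cores})=X_{x,e}^TX_{y,e}.\tag{13}
$$
As $T_0\to0$, both $X_{x,e}-R_x$ and $M_{xy}-R_x^TR_y$ tend to zero in $L^4$.

**Step 3: one path.** Let $\gamma=(x_0,\dots,x_p)$ be a self-avoiding coarse path from $x$ to $y$. Let $I_k$ and $O_k$ be the root matrices through which it enters and leaves star $x_k$, with $I_0=R_x$ and $O_p=R_y$.

The law of a star is $O(3)$ invariant, so $\mathbb E\,I_kO_k^T=\lambda_k\mathbf 1$ for a scalar $\lambda_k$. These scalars take finitely many values, all of which tend to 1 as $T_0\to0$. Put
$$
B_\gamma=\frac{M_{x_0x_1}\cdots M_{x_{p-1}x_p}}{\lambda_0\cdots\lambda_p},\qquad \Phi_\gamma=R_xB_\gamma R_y^T .
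$$
The matrix $B_\gamma$ depends only on the couplings. By (13),
$$
\mathbb E(\Phi_\gamma\mid\text{cores})=\prod_k\frac{I_kO_k^T}{\lambda_k}.
$$
The stars are independent, so $\mathbb E\,\Phi_\gamma=\mathbf 1$.

**Step 4: two paths.** Suppose $\gamma$ and $\gamma'$ visit their common nodes in the same order. Group these nodes into maximal runs connected by common edges.

In $\mathbb E\,\Phi_\gamma\otimes\Phi_{\gamma'}$, first average the unshared edges using (13). Then average the unshared stars, each of which contributes the identity. What remains is the ordered product, over the runs, of the factors $\mathbb E\,V\otimes V'$.

For a run whose nodes are labeled $1,\dots,r$, the factor belonging to $\gamma$ is
$$
V=\frac{I_1R_1^T}{\lambda_1}\cdot\frac{R_1M_{12}R_2^T}{\lambda_2}\cdots\frac{R_{r-1}M_{r-1,r}R_r^T}{\lambda_r}\cdot R_rO_r^T=\prod_{k=0}^r(\mathbf 1+\Delta_k).
$$
Likewise $V'=\prod_k(\mathbf 1+\Delta_k')$. By Step 2, the operator norms $\|\Delta_k\|$ and $\|\Delta'_k\|$ have $L^4$ norm at most some $\delta$, where $\delta\to0$ as $T_0\to0$.

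The pairs $(\Delta_k,\Delta_k')$ with even $k$ involve disjoint stars and couplers, so they are independent. The same holds for odd $k$. The Cauchy-Schwarz inequality then gives
$$
\|\mathbb E\,V\otimes V'-\mathbf 1\|\le\mathbb E\prod_{k=0}^r(1+\|\Delta_k\|)(1+\|\Delta_k'\|)-1\le(1+\delta)^{2(r+1)}-1 .
$$
Multiply over the runs and use $2(r+1)\le4r$. We obtain
$$
\|\mathbb E\,\Phi_\gamma\otimes\Phi_{\gamma'}-\mathbf 1\|\le(1+\delta)^{4|\gamma\cap\gamma'|}-1,\tag{14}
$$
where $|\gamma\cap\gamma'|$ is the number of common nodes.

**Step 5: averaging over paths.** Suppose $y-x$ lies along a coordinate axis and has even length at most $m/2$. Let $\bar B$ be the average of $B_\gamma$ over the path measure $\nu$ of Appendix B. Since $\mathbb E\,\Phi_\gamma=\mathbf 1$, Eq. (14) bounds the variance of every entry of $R_x\bar BR_y^T$. Therefore
$$
\mathbb E\|\bar B-R_x^TR_y\|_F^2\le9\Big(E_{\nu\times\nu}(1+\delta)^{4|\gamma\cap\gamma'|}-1\Big).\tag{15}
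$$
By Appendix B, the right side tends to zero with $T_0$, uniformly in $x$, $y$ and $m$.

Replacing $\bar B$ by a nearest orthogonal matrix at most doubles the error. Errors add when orthogonal matrices are multiplied. Using up to three segments, we cover every pair whose three coordinate differences are even and lie in $[0,m/2]$. For all these pairs, $X_x^{*T}X_y^*$ is within $o(1)$ in $L^2$ of a function of the couplings, as $T_0\to0$.

The conditional mean (12) is the best such approximation, and $\mathbb E\|X_x^{*T}X_y^*\|_F^2\to3$. So for small $T_0$,
$$
\big[\|\langle X_x^TX_y\rangle_{T_0}\|_F^2\big]\ge2 .
$$
The left side is a sum of nine terms of (4). There are at least $m^6/64$ such pairs, which proves (c) and completes the proof of Theorem 1. ∎

## V. INDEPENDENT COUPLINGS

### A. Gaussian couplings on the cubic lattice

**Theorem 2.** *Consider Model II. Take $\ell$ large enough and any admissible $P$, then $\Lambda$ large enough, and then $\sigma>0$ small enough. Then $[|\langle S_i\cdot S_j\rangle|]$ decays exponentially, uniformly in $L$, for every $T\ge300/\ell$. Moreover, $q^{(2)}_{CG}\ge1/(36P^6)$ for $300/\ell\le T\le1/(7\ln\ell)$ and large $L$. In particular $T_{CG}>T_{SG}$.*

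*Proof.* Throughout, $\beta\le\ell/300$, so $\varepsilon=15\beta/\ell\le1/20$.

*Decay of spin correlations.* Write each factor $e^{\beta\sigma g_{ij}S_i\cdot S_j}$ as $e^{-\beta\sigma|g_{ij}|}$ plus a nonnegative remainder. Call the bond *active* when the remainder is chosen. Given the spins, bonds are active independently, each with probability at most $2\beta\sigma|g_{ij}|$. After averaging over $g$, any $h$ given bonds are all active with probability at most $(2\beta\sigma)^h$.

Mark a coarse edge if an active bond touches either of its cells. At most $12P^3$ bonds touch these two cells. Among any $h$ coarse edges, at least $h/c$ involve disjoint sets of bonds, with $c$ absolute. So $h$ given edges are all marked with probability at most $(24\beta\sigma P^3)^{h/c}$, for small $\sigma$.

Declare open the marked edges and the edges at the cells of $i$ and $j$. Given the active bonds, the other cables carry no noise, and we split them as in Sec. IV B. Rotating all remaining spins in the cells of one cluster preserves the weight.

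A path of $k$ edges that avoids the cells of $i$ and $j$ is open with probability at most
$$
\big(\varepsilon+(24\beta\sigma P^3)^{1/c}\big)^k\le10^{-k}
$$
for small $\sigma$. Counting paths as before gives exponential decay.

*Chiral order.* For a cut $\Gamma=\partial D$ of size $k$, delete the noise on all bonds that touch the cells at the ends of $\Gamma$. This changes thermal probabilities by a factor at most $\exp(2\beta\sigma\sum|g_{ij}|)$, where the sum has at most $12P^3k$ terms. For small $\sigma$ the mean of this factor is at most $2^k$.

In the modified system, the cells of $D$ interact with the other cells only through the cables of $\Gamma$. Integrate out these cables, and reverse all remaining spins in the cells of $D$. Cases 1 and 3 of Sec. IV C apply with $\tau^*\equiv1$, uniformly in the remaining noise. Case 2 does not arise.

Thus (10) holds for large $\ell$, with $2C$ in place of $C$. The same deletion shows that a node is bad with probability at most $2e^{-\beta}$. Hence $[\langle\chi_x\chi_y\rangle]\ge1/2$, and the bound on $q^{(2)}_{CG}$ follows. ∎

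### B. Unbiased $\pm J$ couplings on a sparse graph

Model III has no planted or preferred configuration, and its order is forced by frustration. The proof uses the cavity idea of adding one edge [19].

**Theorem 3.** *Consider Model III. Take $\ell$ large enough, and then $\kappa$ large enough. As $n\to\infty$ the following hold.*

*(a) If $T>16000/\ell$, then $q^{(2)}_{SG}=O(1/n)$.*

*(b) If $16000/\ell\le T\le1/(7\ln\ell)$, then $\liminf q^{(2)}_{CG}\ge1/20$.*

*(c) There is $T_1>0$ such that $\liminf q^{(2)}_{SG}>0$ for all $0<T\le T_1$.*

*Hence $T_{CG}>T_{SG}>0$.*

*Proof of (a).* Lemma 2 holds unchanged for the cables. For a plain chain it holds with $5\beta/\ell$, since one bond is twisted at each step instead of three.

In the representation of Sec. IV B, the mean open degree of a node is therefore at most $800\cdot20\beta/\ell=:z<1$. The expected number of open paths between two given nodes is at most
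$$
\frac1n\sum_{k\ge1}\Big(\frac{zn}{n-1}\Big)^k=O(1/n).
$$
The same bound applies to the uniformly random ends of two different cables or chains. This covers all but a fraction $O(1/n)$ of the pairs of sites.

*A frustration bound.* Let $h\ge400n$ edges carry independent fair signs $s_e$. By Hoeffding's inequality and a union bound,
$$
\max_{\tau\in\{\pm1\}^n}\sum_{e=xy}s_e\tau_x\tau_y\le h/15\tag{16}
$$
except with probability $2^ne^{-h/450}$, which tends to zero. The sum is multilinear, so the bound extends to $\tau\in[-1,1]^n$. Applying it to each Cartesian component gives
$$
\sum_es_e\,u_x\cdot u_y\le h/5\quad\text{for all unit vectors }u_x.\tag{17}
$$

*Proof of (b).* Choose $\eta\le10^{-4}$ so that $\beta\eta\le1/100$ throughout the stated range.

We first replace Lemma 1. Integrating out the $\kappa$ paths between two spins with inner product $c$ gives the weight
$$
e^{\kappa_+f(2+2c)+\kappa_-f(2-2c)},\qquad f(y)=\ln\frac{\sinh(\beta\sqrt y)}{\beta\sqrt y}=\sum_{k\ge1}\ln\Big(1+\frac{\beta^2y}{\pi^2k^2}\Big).
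$$
Here $\kappa_\pm$ counts the paths whose two couplings have product $\pm1$. As $\kappa\to\infty$, we have $\kappa_\pm/\kappa\to1/2$ in probability.

Since $f$ is strictly concave, $f(2+2c)+f(2-2c)$ has its unique maximum at $c=0$. The proof of Lemma 1 thus applies with $\kappa$ in the role of $\Lambda$. For any fixed bound on the number of outgoing bonds, its conclusion holds with disorder probability tending to one, uniformly in our compact range of $\beta$.

Now add one more random cable $e=xy$, and write $\langle\cdots\rangle_+$ for the average in the enlarged system. The degrees of $x$ and $y$ are bounded in mean. So for large $\kappa$, outside a disorder event of probability $1/100$, the conclusion of Lemma 1 holds for $x$, $y$ and the inner trihedra of $e$.

Any two good configurations $(A,A')$ that satisfy $e$ have weights within a factor 2 of each other. Indeed, replacing the four end configurations by exact frames changes $\ln W$ by at most $12\beta\eta$ in total. The remaining proper rotation changes it by at most $15\beta/\ell$. By Lemma 3, every good violating configuration thus has weight at most $2e^{-\beta/4}$ times that of every good satisfying one.

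Suppose $|\langle\tau_x\tau_y\rangle|\le1/2$ in the original system. Then the event "both nodes are good and $e$ is satisfied" has probability at least $1/4-2e^{-\beta}\ge1/5$ in that system. Hence
$$
\langle\mathbf 1_{e\text{ violated}}\rangle_+\le10e^{-\beta/4}+2e^{-\beta}\le1/100 .
$$

On the other hand, the cable signs are independent and fair, and the cables are exchangeable. So (16) gives $[\langle\mathbf 1_{e\text{ violated}}\rangle_+]\ge7/15-o(1)$. Therefore $|\langle\tau_x\tau_y\rangle|>1/2$ with probability at least $7/15-2/100-o(1)$.

It follows that $|\langle\chi_x\chi_y\rangle|\ge0.4$ with probability at least $0.4$, for large $n$. The pair $x,y$ is uniform and independent of the original system, so (b) follows.

*Proof of (c).* Add one more random plain chain between nodes $x$ and $y$. Put $t=s\,u_x\cdot u_y$, where $u_x,u_y$ are the color-1 spins and $s$ is the product of the couplings of the chain.

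The weight $w(t)$ of the chain depends only on $t$. Its minimal energy is $-\ell\cos(\ell^{-1}\arccos t)$, which is strictly decreasing in $t$. The energy is Lipschitz in the spins, so $-T\ln w(t)$ converges uniformly to this minimum as $T\to0$. Fix $a=1/200$. There is then $T_1>0$ such that, for $T\le T_1$,
$$
w(t)\le a^2w(t')\qquad\text{whenever }t'\ge t+a .
$$

Let $t_*$ be the largest number for which the event $t\ge t_*$ has thermal probability at least $a$ in the original system. In the enlarged system, the event $t<t_*-a$ then has probability at most $a$. Hence $\langle t\rangle_+\ge t_*-3a$.

In the original system, $t>t_*$ has probability at most $a$. So $\langle(1+t)(t_*-t)\rangle\ge-4a$, which gives $t_*\ge\langle t^2\rangle-2|\langle t\rangle|-4a$. Combining the two bounds,
$$
\langle t\rangle_+\ge\langle t^2\rangle-2|\langle t\rangle|-7a .\tag{18}
$$

The matrix $n^{-1}\sum_xu_xu_x^T$ is positive semidefinite with trace 1. Therefore $n^{-2}\sum_{x,y}(u_x\cdot u_y)^2\ge1/3$, and $[\langle t^2\rangle]\ge1/3-o(1)$. By (17) and exchangeability, $[\langle t\rangle_+]\le1/5+o(1)$.

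Equation (18) now gives $[|\langle u_x\cdot u_y\rangle|]\ge0.04$ for large $n$. The spins $u_x$ form a fixed positive fraction of all spins, so (c) follows. ∎

## VI. SUMMARY

We have proved that an isotropic Heisenberg model with bilinear exchange can have a chiral-glass phase without spin-glass order. On the simple cubic lattice, Model I has successive transitions $T_{CG}>T_{SG}>0$, with
$$
T_{CG}/T_{SG}\ge\ell/(525\ln\ell).
$$
The ratio suggested by the simulations of Refs. [4, 5] is about 1.1, whereas here it can be arbitrarily large. Decoupling also holds for independent Gaussian couplings on all bonds, with suitable sparse means, and for independent unbiased $\pm J$ couplings on a sparse graph. Thus no argument based only on $O(3)$ symmetry, three-dimensionality and the short range of the exchange can force the two transitions to coincide.

The results have clear limits. In Models I and II the order is carried by a sparse network and follows a built-in pattern, as in the Mattis model [20]. In Model I, SG order is established at the single temperature $T_0$. Model III has no built-in pattern, but its geometry is of mean-field type. We obtain no information on critical exponents or replica-symmetry breaking.

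Whether decoupling occurs for independent, identically distributed, symmetric couplings on the cubic lattice remains open. Our cable estimates do not depend on the signs of the joints. If those signs are made independent and fair, the cable signs define a 3D $\pm J$ Ising SG for the handedness. For such networks, the missing step is a proof of Ising-type EA order in three dimensions.

## APPENDIX A: Counting cuts

We show that at most $C^k$ minimal cuts of size $k$ separate two given nodes $x,y$ of the coarse torus. The argument is standard; compare Ref. [21].

Call two edges adjacent if they lie on a common elementary square. Every square contains an even number of edges of a cut $\Gamma$, and these belong to one component of $\Gamma$. The adjacency graph has bounded degree, so at most $C_1^j$ connected sets of size $j$ contain a given edge.

Suppose some component has fewer than $m/10$ edges. It lifts to a finite edge set in $\mathbb Z^3$ that meets every square evenly. It is therefore the boundary of a finite set inside its bounding box, and so is itself a cut. By minimality it equals $\Gamma$, and $x$ or $y$ lies in the box. Such a cut lies within distance $O(k)$ of $x$ or $y$, which leaves $O(k^3)C_1^k$ choices.

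Otherwise every component has size $j\ge m/10$. Each can be chosen in at most $3m^3C_1^j\le C_2^j$ ways. Summing over the at most $2^k$ sequences of component sizes proves the claim.

## APPENDIX B: The path measure

Let $y=x+(2h,0,0)$ with $2h\le m/2$. The other axes are treated in the same way. We construct a law $\nu$ on self-avoiding paths from $x$ to $y$ with two properties.

1. Any two paths visit their common nodes in the same order.
2. $E_{\nu\times\nu}(1+\delta)^{4|\gamma\cap\gamma'|}\to1$ as $\delta\to0$, uniformly in $h$ and $m$.

The construction adapts the unpredictable paths of Benjamini, Pemantle and Peres [22] and of Häggström and Mossel [23].

Take independent variables $U_{j,b}$, uniform on $[-1,1]$, and put
$$
p_s=\frac12+\frac1{20}\sum_{j\ge0}2^{-j/4}\,U_{j,\lfloor s/2^j\rfloor}\in(0,1),\qquad Z_t=\Big\lfloor\sum_{0\le s<t}p_s\Big\rfloor .
$$
The increments of $Z$ are 0 or 1. Let $Z'$ be an independent copy.

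The path visits $x+(t,Z_t,Z_t')$ for $t=0,\dots,h$. Between successive points it moves first in the second coordinate, then in the third, and then in the first. It continues by its mirror image in the plane $t=h$, and so ends at $y$. Each half is monotone, which gives property 1.

Let a second path be built from independent processes $\tilde Z,\tilde Z'$. Each path has at most three nodes in a plane $t\le h$. The two paths can meet in that plane only on the event
$$
\mathcal A_t=\{|Z_t-\tilde Z_t|\le1,\ |Z_t'-\tilde Z_t'|\le1\}.
$$
Thus $|\gamma\cap\gamma'|\le6(1+\mathcal N)$, where $\mathcal N=\sum_{t\ge1}\mathbf 1_{\mathcal A_t}$.

Let $\mathcal F_t$ be generated by the variables $U_{j,b}$, of all four processes, whose dyadic blocks begin before $t$. Then $\mathcal A_t\in\mathcal F_t$.

The interval $[t,t+k)$ contains a full dyadic block of length $2^j>k/4$. Its variable is independent of $\mathcal F_t$, and it enters $\sum_{s<t+k}p_s$ with coefficient $2^{3j/4}/20$. Given all the other variables, each of the two conditions in $\mathcal A_{t+k}$ therefore has probability at most $30(4/k)^{3/4}$. Hence
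$$
\Pr(\mathcal A_{t+k}\mid\mathcal F_t)\le Ck^{-3/2}.
$$

With $C_0=C\sum_kk^{-3/2}$, successive conditioning gives $E\binom{\mathcal N}{r}\le C_0^r$. Put $1+b=(1+\delta)^{24}$. For $bC_0<1$,
$$
E_{\nu\times\nu}(1+\delta)^{4|\gamma\cap\gamma'|}\le(1+b)\,E(1+b)^{\mathcal N}\le\frac{1+b}{1-bC_0},
$$
which proves property 2.
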